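\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\s}{\mathsf s}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact solutions of the noncommutative Gerdjikov--Ivanov equation with amplitude bounded uniformly in the number of Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the quasideterminant solutions of the Gerdjikov--Ivanov equation to fields with values in any unital $C^*$-algebra. Distinct positive eigenvalues $\lambda_1,\dots,\lambda_n$ give global solutions with $r=q^*$ for every $n$ and every smooth seed. For the zero seed, the scalar solution can reach the amplitude $2(\lambda_1+\dots+\lambda_n)$. We prove that if the phases are free Haar unitaries, then the amplitude is at most $4\max_j\lambda_j$, for every $n$ and all such eigenvalues. The constant $4$ is sharp. We also compute the spectral distribution of the intensity exactly, in terms of the $n$-soliton tau function of the KdV equation. Both results hold asymptotically for large random matrices, uniformly in space and time.
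\end{abstract}

\noindent\textit{Keywords:} Gerdjikov--Ivanov equation; Darboux transformation; Quasideterminants; Free probability.

\noindent\textit{2020 Mathematics Subject Classification:} 35Q55, 37K35, 46L54, 60B20

\section{Introduction}

Three integrable nonlinear Schr\"odinger equations with a derivative in the nonlinearity are in common use. They are named after Kaup and Newell, after Chen, Lee and Liu, and after Gerdjikov and Ivanov (GI) \cite{GI}. The third is
\begin{equation}\label{GI}
 iq_t+q_{xx}+iq\,q^*_x\,q+\tfrac12\,qq^*qq^*q=0 .
\end{equation}
With the factors in this order it remains integrable when $q$ is a matrix or an operator and $q^*$ is its adjoint. Non-Abelian equations of this type were studied in \cite{OS,TW,DMH}.

Determinant solutions of the scalar equation were found by Darboux transformations in \cite{Fan,XH,Guo}; see \cite{St,NY} for the Kaup--Newell equation. Yilmaz \cite{Y} wrote the $n$-fold transformation of the scalar GI system as one quasideterminant and carried out the reduction to \eqref{GI} for $n=1,2$. Darboux matrices for noncommutative derivative NLS systems have since been constructed in \cite{PW,KR}, mainly in order to derive integrable lattices. As for the size of multiphase solutions, the known sharp bounds are sums over the spectral data \cite{BT,Wr}, so they grow with the number of phases.

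Here we extend the formula of \cite{Y} to every unital $C^*$-algebra, and we show that noncommutativity can remove this growth completely. Given numbers $\lambda_1>\dots>\lambda_n>0$ and unitaries $u_1,\dots,u_n$, which we call phases, the $n$-fold transform $q_{[n+1]}$ of the zero solution is a nonlinear superposition of the plane waves
\begin{equation}\label{waves}
 -2i\lambda_jw_j,\qquad w_j=e^{-2i\lambda_j^2(x+2\lambda_j^2t)}u_j .
\end{equation}
It is smooth on $\mathbb R^2$, and each transformation changes it by $2\lambda_j$ times a unitary (Theorem \ref{thm:red}). In the scalar case, if the $\lambda_j^2$ are rationally independent, then $\sup|q_{[n+1]}|=2\sum_j\lambda_j$ for every choice of phases. Our main result, Theorem \ref{thm:main}, is that for free Haar unitaries
\begin{equation}\label{mainbound}
 \|q_{[n+1]}(x,t)\|\le4\lambda_1\qquad\text{for all } n,\ x,\ t .
\end{equation}
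No separation of the eigenvalues is assumed, and the constant is optimal for each $n\ge2$. The theorem also gives the spectral distribution of $q_{[n+1]}^*q_{[n+1]}$ for every $n$. The bound is a nonlinear effect. Even with free phases, the linear sum of the waves \eqref{waves} has norm at least $2(\sum_j\lambda_j^2)^{1/2}$; its exact norm was found in \cite{AO}.

Sections \ref{sec:GI} and \ref{sec:DT} contain the Lax pair and the Darboux theorem. They follow the scheme of \cite{MS,NY,Y}, and we give proofs because the order of the factors matters. In Section \ref{sec:con} we express the quasideterminant through a linear pencil and deduce the reduction for all $n$. Section \ref{sec:free} proves the main result, which to our knowledge is new. Section \ref{sec:par} treats examples and finite matrices, and Section \ref{sec:end} concludes.

\subsection{Quasideterminants}

If $A$ is an invertible square matrix over a ring, we write
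\[
 \begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .
\]
This element is invertible exactly when the whole block matrix is; see \cite{GGRW}.

For a polynomial $H(\lambda)=\sum_kH_k\lambda^k$ in a central variable and an element $X$ of the ring, put $H(X)=\sum_kH_kX^k$. Division with remainder shows that $H(X)=0$ if and only if $\lambda-X$ is a right factor of $H$. Suppose that the Vandermonde matrix $\mathcal V_n=(X_j^{i-1})_{i,j=1}^n$ is invertible. Then exactly one monic polynomial $G_n$ of degree $n$ vanishes at $X_1,\dots,X_n$, and
\begin{equation}\label{Qn}
 G_n(\lambda)=\lambda^n-Q_n\lambda^{n-1}+\cdots,\qquad
 Q_n=-\begin{vmatrix}1&\dots&1&0\\ \vdots&&\vdots&\vdots\\ X_1^{n-2}&\dots&X_n^{n-2}&0\\ X_1^{n-1}&\dots&X_n^{n-1}&1\\ X_1^n&\dots&X_n^n&\boxed{0}\end{vmatrix}.
\end{equation}
The element $Q_n$ is the first noncommutative symmetric function of Gelfand and Retakh \cite{GGRW}. It equals $X_1+\dots+X_n$ when the $X_j$ commute.

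\section{Noncommutative Gerdjikov--Ivanov equations}\label{sec:GI}

Let $\A$ be a unital $C^*$-algebra and $\B=M_2(\A)$. For smooth $q,r:\mathbb R^2\to\A$ put
\[
 \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=i\sigma,\qquad R=\begin{pmatrix}0&q\\ r&0\end{pmatrix}.
\]
Then $J^2=-1$, and $J$ anticommutes with off-diagonal matrices. The GI system is
\begin{equation}\label{sys}
 \mathcal E:=R_t-JR_{xx}+RR_xR-\tfrac12JR^5=0 .
\end{equation}
It becomes \eqref{GI} when $r=q^*$, that is, when $R=R^*$. Its Lax pair is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
\begin{equation}\label{lax}
 U=-J\lambda^2+R\lambda-\tfrac12JR^2,\qquad V=2\lambda^2U+JR_x\lambda-W,\qquad W=\tfrac12[R,R_x]-\tfrac14JR^4 .
\end{equation}
Indeed, collecting powers of $\lambda$ gives
\begin{equation}\label{curv}
 U_t-V_x+[U,V]=\lambda\mathcal E-\tfrac12J(\mathcal ER+R\mathcal E).
\end{equation}
For $\A=\mathbb C$ this is the pair used in \cite{Y}.

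\section{Darboux theorem and its iteration}\label{sec:DT}

Write $U=\sum U_k\lambda^k$ and $V=\sum V_k\lambda^k$. An eigenfunction with constant eigenvalue $\Lambda\in\B$ is a $\B$-valued function $\theta$ such that $\theta_x=\sum U_k\theta\Lambda^k$ and $\theta_t=\sum V_k\theta\Lambda^k$.

\begin{theorem}\label{thm:DT}
Let $R$ solve \eqref{sys}, and let $\theta$ be an invertible eigenfunction for which $X=\theta\Lambda\theta^{-1}$ is off-diagonal. Then $\tilde R=R-2JX$ solves \eqref{sys}. If $\tilde U,\tilde V$ are formed from $\tilde R$, then $G=\lambda-X$ satisfies
\begin{equation}\label{inter}
 G_x+GU=\tilde UG,\qquad G_t+GV=\tilde VG .
\end{equation}
\end{theorem}

\begin{proof}
Since $\theta_x\theta^{-1}=U(X)$, we have $X_x=[U(X),X]$. This says that the polynomial $G_x+GU$ vanishes at $X$. Hence $G_x+GU=\hat UG$ for a polynomial $\hat U$, and likewise $G_t+GV=\hat VG$.

Put $Y=\tilde R-R$, so that $X=\frac12JY$. The coefficients of $\lambda^3,\lambda^2,\lambda$ in the first relation give
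\[
 \hat U=-J\lambda^2+\tilde R\lambda-\tfrac12JR^2-XR+\tilde RX .
\]
Here $-XR+\tilde RX=-\frac12J(YR+\tilde RY)=-\frac12J(\tilde R^2-R^2)$, so $\hat U=\tilde U$. The constant term gives
\begin{equation}\label{Yx}
 Y_x=-\tfrac12J(\tilde R^2Y+YR^2).
\end{equation}
Next, $(\hat V-2\lambda^2\tilde U)G=G_t-2\lambda^2G_x+G(JR_x\lambda-W)$ has degree at most two. Its coefficients of $\lambda^2$ and $\lambda$ give
\[
 \hat V=2\lambda^2\tilde U+J\tilde R_x\lambda-\hat W,\qquad \hat W=W+\tfrac12(YR_x-\tilde R_xY).
\]
By \eqref{lax}, $\tilde W-\hat W=\frac12(\tilde RY_x-Y_xR)-\frac14J(\tilde R^4-R^4)$. This vanishes, because \eqref{Yx} gives
\[
 \tilde RY_x-Y_xR=\tfrac12J(\tilde R^3Y+\tilde R^2YR+\tilde RYR^2+YR^3)=\tfrac12J(\tilde R^4-R^4).
\]
Thus \eqref{inter} holds. It implies $(\tilde U_t-\tilde V_x+[\tilde U,\tilde V])G=0$. As $G$ is monic, the first factor is zero, and \eqref{curv} completes the proof.
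\end{proof}

\subsection{Iteration}

Let $(\phi_j,\psi_j)^T$ solve the Lax pair at $\lambda=\lambda_j\in\mathbb C$, with $\phi_j$ and $\psi_j$ invertible. Then $(\phi_j,-\psi_j)^T$ solves it at $-\lambda_j$. We obtain eigenfunctions $\theta_j$ with eigenvalues $\Lambda_j=\lambda_j\sigma$:
\begin{equation}\label{Xj}
 \theta_j=\begin{pmatrix}\phi_j&\phi_j\\ \psi_j&-\psi_j\end{pmatrix},\qquad
 X_j=\theta_j\Lambda_j\theta_j^{-1}=\lambda_js_j,\qquad
 s_j=\begin{pmatrix}0&w_j\\ w_j^{-1}&0\end{pmatrix},\qquad w_j=\phi_j\psi_j^{-1}.
\end{equation}
Suppose that $\mathcal V_1,\dots,\mathcal V_n$ are invertible, and put $G_0=1$, $Q_0=0$. We claim that
\begin{equation}\label{nfold}
 R_{[k+1]}=R-2JQ_k,\qquad\text{so that}\qquad q_{[k+1]}=q-2i(Q_k)_{12},
\end{equation}
solves \eqref{sys} for $k\le n$, and that $G_k$ intertwines the Lax pairs of $R$ and $R_{[k+1]}$.

First, uniqueness of $G_k$ and $\sigma X_j\sigma=-X_j$ give $\sigma G_k(-\lambda)\sigma=(-1)^kG_k(\lambda)$. Hence $Q_k$ is off-diagonal. Assume the claim for $k-1$. Then $\theta_{[k]}=G_{k-1}(X_k)\theta_k$ is an eigenfunction for $R_{[k]}$. It is invertible, since $G_{k-1}(X_k)$ is the quasideterminant of $\mathcal V_k$ at its last entry. Put $X_{[k]}=\theta_{[k]}\Lambda_k\theta_{[k]}^{-1}$. The polynomial $(\lambda-X_{[k]})G_{k-1}$ vanishes at $X_1,\dots,X_k$, so it is $G_k$. Therefore
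\begin{equation}\label{step}
 X_{[k]}=Q_k-Q_{k-1},\qquad X_{[k]}^2=\lambda_k^2 .
\end{equation}
In particular $X_{[k]}$ is off-diagonal, and Theorem \ref{thm:DT} proves the claim for $k$.

Multiplying the $j$th column in \eqref{Qn} on the right by $\theta_j$ does not change $Q_n$. For $\A=\mathbb C$ this turns \eqref{nfold} into the formula of \cite{Y}.

\section{Constructing global solutions}\label{sec:con}

From now on $\lambda_1>\dots>\lambda_n>0$ and $D=\diag(\lambda_1,\dots,\lambda_n)$. For an auxiliary parameter $\eta\in\mathbb R^n$ define a vector $c$ with positive entries and a matrix $C$ by
\[
 c_j^2=2\lambda_je^{2\eta_j}\prod_{k\ne j}\frac{\lambda_j+\lambda_k}{|\lambda_j-\lambda_k|},\qquad C_{jk}=\frac{c_jc_k}{\lambda_j+\lambda_k}.
\]
This is the matrix of Kay and Moses \cite{KM}. It is positive definite, being the Gram matrix of the functions $c_je^{-\lambda_jy}$ on $y>0$. Put
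\[
 K=(I+C)^{-1},\qquad S=I-2K=(C-I)K,\qquad a=\sqrt2\,Kc .
\]
Then $S$ is real symmetric and $\|S\|<1$. For any matrix $M$,
\begin{equation}\label{cayley}
 M-SMS=2K(CM+MC)K .
\end{equation}
Since $CD+DC=cc^T$, this gives
\begin{equation}\label{stein}
 D-SDS=aa^T .
\end{equation}

\begin{lemma}\label{lem:pencil}
Let $s_1,\dots,s_n\in\B$ be self-adjoint unitaries, $X_j=\lambda_js_j$ and $\s=\diag(s_1,\dots,s_n)$. Then $\mathcal V_n$ is invertible, and for every $\eta\in\mathbb R^n$
\begin{equation}\label{pencil}
 Q_n=\tr(DS)+a^T(\s+S)^{-1}a .
\end{equation}
In particular $Q_n$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $P(\lambda)=\prod_k(\lambda+\lambda_k)$. Each polynomial of degree less than $n$ has the form
\[
 H(\lambda)=P(\lambda)\sum_k\frac{\xi_kc_k}{\lambda+\lambda_k},
\]
where the row $\xi\in\B^n$ is related to the coefficients of $H$ by an invertible scalar matrix. Put $\pi_j^\pm=\frac12(1\pm s_j)$ and $\pi^\pm=\frac12(I\pm\s)$. Since $H(X_j)=H(\lambda_j)\pi_j^++H(-\lambda_j)\pi_j^-$, we have the equalities of rows
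\[
 (H(X_j))_j=\xi\,(C\pi^++\pi^-)\Delta,\qquad (P(X_j))_j=c^T\pi^+\Delta .
\]
Here $\Delta$ is the invertible diagonal matrix with entries $c_j^{-1}P(\lambda_j)\pi_j^++c_j\frac{dP}{d\lambda}(-\lambda_j)\pi_j^-$. The matrix
\[
 C\pi^++\pi^-=\tfrac12(I+C)(I+S\s)
\]
is invertible because $\|S\s\|<1$. Hence $\mathcal V_n$ is invertible. Moreover $G_n=P-H$ with
\[
 \xi=c^T(I+\s)(I+S\s)^{-1}K,
\]
and $Q_n=\xi c-\tr D$. Writing $I+\s=(I+S\s)+2K\s$, we find $\xi c=c^TKc+a^T(\s+S)^{-1}a$. Finally $c^TKc=\tr K(CD+DC)=\tr D(I+S)$.
\end{proof}

Related scalar inversion formulae occur in the spectral theory of Hankel operators \cite{GG}. The feature of \eqref{pencil} that we shall exploit is that its left side does not depend on $\eta$.

\subsection*{\textit{Reduction}}

\begin{theorem}\label{thm:red}
Let $q$ be a smooth $\A$-valued solution of \eqref{GI} on $\mathbb R^2$, and let $u_1,\dots,u_n\in\A$ be unitary. Let $(\phi_j,\psi_j)^T$ be the solution of the Lax pair at $\lambda_j$ that equals $(u_j,1)^T$ at the origin. Then $q_{[n+1]}$ is a smooth solution of \eqref{GI} on all of $\mathbb R^2$. Each $(q_{[k+1]}-q_{[k]})/(2\lambda_k)$ is unitary, and so
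\[
 \|q_{[n+1]}-q\|\le2(\lambda_1+\dots+\lambda_n).
\]
Equality holds at every point where $w_1=\dots=w_n$.
\end{theorem}

\begin{proof}
By \eqref{curv}, the Lax pair has an invertible $\B$-valued solution $\Phi$ on $\mathbb R^2$ with $\Phi(0,0)=1$. For real $\lambda$ we have $U^*\sigma+\sigma U=V^*\sigma+\sigma V=0$, so $\Phi^*\sigma\Phi=\sigma$. Hence $\phi_j^*\phi_j=\psi_j^*\psi_j$. The sum of these two elements is at least $2\|\Phi^{-1}\|^{-2}$, so they are invertible. The projection $\psi_j(\psi_j^*\psi_j)^{-1}\psi_j^*$ is norm continuous and equals $1$ at the origin, hence everywhere. Thus $\psi_j$ is invertible, and so is $\phi_j$ by the same argument. It follows that $w_j$ is unitary and that $s_j$ is a self-adjoint unitary.

By Lemma \ref{lem:pencil}, every $\mathcal V_k$ is invertible and every $Q_k$ is self-adjoint. As $Q_k$ is off-diagonal, $JQ_k$ is self-adjoint too. Therefore \eqref{nfold} is a global solution with $r_{[k+1]}=q_{[k+1]}^*$. By \eqref{step}, $X_{[k]}/\lambda_k$ is an off-diagonal self-adjoint unitary, so its $(1,2)$ entry is unitary. If all $w_j$ agree at a point, then the $X_j$ commute there and $Q_n=(\sum_j\lambda_j)s_1$.
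\end{proof}

For $q=0$ the $w_j$ are those of \eqref{waves}. If $\A=\mathbb C$ and the $\lambda_j^2$ are rationally independent, then $(w_1,\dots,w_n)$ runs through a dense subset of the torus as $x$ varies. This proves the equality $\sup|q_{[n+1]}|=2\sum_j\lambda_j$ stated in the introduction.

\section{Solutions with free phases}\label{sec:free}

Let $u_1,\dots,u_n$ be the generators of the free group $\mathbb F_n$, acting on $\ell^2(\mathbb F_n)$ by left translation, and let $\A$ be the $C^*$-algebra they generate. It has a faithful tracial state $\tau$ that vanishes on every nonempty reduced word. The $u_j$ are called free Haar unitaries. On $\B$ we use the trace $\tau_2(B)=\frac12\tau(B_{11}+B_{22})$.

For functions of $\eta$ let $\partial_j=\partial/\partial\eta_j$, and let a prime denote $\sum_j\lambda_j\partial_j$. Define
\begin{equation}\label{Omega}
 \Omega(\eta)=\sum_{\varepsilon\in\{\pm1\}^n}e^{\varepsilon\cdot\eta}\prod_{j<k}|\varepsilon_j\lambda_j-\varepsilon_k\lambda_k|,\qquad F_\zeta=\zeta\Omega-\Omega' .
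\end{equation}
The function $\Omega$ is the $n$-soliton tau function of the KdV equation, written in terms of its phases.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\lambda_1>\dots>\lambda_n>0$. Let $q_{[n+1]}$ be the solution of Theorem \ref{thm:red} with seed $q=0$ and free Haar unitaries $u_j$. The following hold at every $(x,t)\in\mathbb R^2$.
\begin{enumerate}
\item[(i)] $\|q_{[n+1]}\|\le4\lambda_1$. For each $n\ge2$, no constant smaller than $4$ is valid for all choices of the eigenvalues.
\item[(ii)] For each $\zeta>2\lambda_1$, the function $F_\zeta$ has exactly one critical point $\eta_\zeta$ in the set $\{F_\zeta>\lambda_1\Omega\}$, and
\begin{equation}\label{det}
 \tau\log\Big(\zeta^2-\tfrac14\,q_{[n+1]}^*q_{[n+1]}\Big)=2\log\frac{F_\zeta(\eta_\zeta)}{\Omega(0)} .
\end{equation}
\end{enumerate}
\end{theorem}

The expansion of \eqref{det} at $\zeta=\infty$ gives all moments of $q_{[n+1]}^*q_{[n+1]}$. It therefore determines the spectral distribution and, since $\tau$ is faithful, the exact norm.

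To prove the theorem we invert $\zeta-Q_n$. By \eqref{pencil} this amounts to inverting $\s+T$, where $T$ is a rank-one perturbation of $S$. We shall choose $\eta$ so that $T$ has zero diagonal, and then apply the next lemma.

\subsection{An invertibility criterion}

The criterion is a version of the non-backtracking method on trees \cite{AFH,BC}. The decomposition according to the first letter of a word is classical; compare \cite{AO,Le}.

\begin{lemma}\label{lem:tree}
Let $s_j$ be given by \eqref{Xj} and \eqref{waves}, with free Haar unitaries $u_j$. Let $T$ be a real symmetric matrix with zero diagonal. Suppose that there are $\gamma_j>0$ with
\begin{equation}\label{test}
 \sum_kT_{jk}^2\gamma_k<\gamma_j\qquad(j=1,\dots,n).
\end{equation}
Then $\s+T$ is invertible, and $\tau_2$ vanishes on every entry of its inverse.
\end{lemma}

\begin{proof}
Let $p_j^\pm$ be the projection of $\ell^2(\mathbb F_n)$ onto the span of the reduced words that begin with $u_j^{\pm1}$. Then $w_jp_j^-w_j^*=1-p_j^+$. So the projections $e_j=\diag(p_j^+,p_j^-)$ satisfy $s_je_js_j=1-e_j$, and $e_je_k=0$ for $j\ne k$. With $E=\diag(e_1,\dots,e_n)$ we get
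\[
 (I-E)\s=\s E,\qquad EME=\diag(M_{jj}e_j)\quad\text{for every scalar matrix }M .
\]
In particular $(I-E)\s TE=\s ETE=0$. Thus $\s T$ is block triangular with respect to $E$, and its diagonal blocks are $\s TE$ and $\s ET$.

The matrix $\Gamma=\diag(\gamma_j)$ commutes with $\s$ and $E$, and
\[
 \|\Gamma^{-1/2}ET\Gamma^{1/2}\|^2=\|\Gamma^{1/2}TE\Gamma^{-1/2}\|^2
 =\|E\Gamma^{-1/2}T\Gamma T\Gamma^{-1/2}E\|=\max_j\frac{(T\Gamma T)_{jj}}{\gamma_j}<1 .
\]
Each diagonal block is therefore similar to a strict contraction, and $\s T$ has spectral radius less than one. Hence
\[
 (\s+T)^{-1}=\sum_{k\ge0}(-\s T)^k\s ,
\]
with convergence in norm. Since $T_{jj}=0$, the entries of the $k$th term are linear combinations of products $s_{j_0}\cdots s_{j_k}$ in which neighbouring indices differ. The diagonal entries of such a product are multiples of nonempty reduced words, so its trace is zero.
\end{proof}

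\subsection{An estimate independent of $n$}

The identities in the next proof are algebraic forms of the classical Wronskian and trace identities for reflectionless Schr\"odinger operators; compare \cite{DT}.

\begin{lemma}\label{lem:key}
Let $\eta\in\mathbb R^n$ and $m=a^TDa$. Then $m\le\lambda_1^2$. If
\begin{equation}\label{rho}
 \rho>\lambda_1\qquad\text{and}\qquad\rho+\frac m\rho>2\lambda_1,
\end{equation}
then $T=S-\rho^{-1}aa^T$ satisfies \eqref{test} with $\gamma_j=\lambda_j/(\lambda_j^2+\kappa)$ and $\kappa=\lambda_1(\rho-\lambda_1)$.
\end{lemma}

\begin{proof}
At first let $\kappa>0$ be arbitrary, and put $N=(D^2+\kappa)^{-1}$ and $\Gamma=DN$. A comparison of entries gives
\begin{equation}\label{rank2}
 C\Gamma+\Gamma C=\Gamma cc^T\Gamma+\kappa Ncc^TN,\qquad CN-NC=\Gamma cc^TN-Ncc^T\Gamma .
\end{equation}
Define two vectors and two numbers by
\[
 b=\sqrt2\,K\Gamma c,\qquad h=\sqrt2\,KNc,\qquad\alpha=c^T\Gamma Kc-1,\qquad\beta=c^TNKc .
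\]
They satisfy
\begin{align}
 \Gamma-S\Gamma S&=bb^T+\kappa hh^T,\label{i1}\\
 S\Gamma a&=\alpha b+\kappa\beta h,\label{i2}\\
 1-a^T\Gamma a&=\alpha^2+\kappa\beta^2,\label{i3}\\
 Na&=\beta b-\alpha h.\label{i4}
\end{align}
Indeed, \eqref{i1} follows from \eqref{cayley} and \eqref{rank2}. For the other three, use $\sqrt2\,c=(I+C)a$ and \eqref{rank2} to obtain, in turn,
\begin{align*}
 b&=K(I-C)\Gamma a+K(C\Gamma+\Gamma C)a=-S\Gamma a+(\alpha+1)b+\kappa\beta h,\\
 2(\alpha+1)&=a^T\Gamma a+\tfrac12a^T(C\Gamma+\Gamma C)a=a^T\Gamma a+(\alpha+1)^2+\kappa\beta^2,\\
 (I+C)Na&=\sqrt2\,Nc+(CN-NC)a=\sqrt2\,(\beta\Gamma c-\alpha Nc).
\end{align*}
Since $a^T\Gamma a\ge m/(\lambda_1^2+\kappa)$, identity \eqref{i3} gives
\begin{equation}\label{jost}
 0\le\alpha^2+\kappa\beta^2\le1-\frac m{\lambda_1^2+\kappa}.
\end{equation}
Letting $\kappa\to0$ proves $m\le\lambda_1^2$.

Now take $\kappa=\lambda_1(\rho-\lambda_1)$, so that $\lambda_1^2+\kappa=\lambda_1\rho$. Put $\tilde b=b+\alpha a/\rho$ and $\tilde h=h+\beta a/\rho$. From \eqref{i1}--\eqref{i4},
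\begin{equation}\label{slack}
 \Gamma-T\Gamma T=\tilde b\tilde b^T+\kappa\tilde h\tilde h^T-\rho^{-2}aa^T,\qquad Na=\beta\tilde b-\alpha\tilde h .
\end{equation}
Let $d_j=\tilde b_j^2+\kappa\tilde h_j^2$. Apply the Cauchy--Schwarz inequality to the second identity in \eqref{slack}, and then use \eqref{jost}:
\[
 \frac{a_j^2}{\rho^2}\le\frac{(\lambda_j^2+\kappa)^2}{\rho^2}\cdot\frac{\alpha^2+\kappa\beta^2}{\kappa}\,d_j\le\vartheta d_j,
 \qquad\vartheta=\frac{\lambda_1\rho-m}{\rho^2-\lambda_1\rho}.
\]
The second condition in \eqref{rho} says exactly that $\vartheta<1$. By the first identity in \eqref{slack},
\[
 \gamma_j-\sum_kT_{jk}^2\gamma_k\ge(1-\vartheta)d_j .
\]

It remains to show that $d_j>0$. If $d_j=0$, then $a_j=0$ by \eqref{slack}, and so $b_j=h_j=0$. The $j$th column $v$ of $K$ then satisfies $c^T\Gamma v=c^TNv=0$. By \eqref{rank2},
\[
 (I+C)Nv=N(I+C)v=(\lambda_j^2+\kappa)^{-1}(I+C)v,
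\]
because $(I+C)v$ is the $j$th coordinate vector. So $Nv=(\lambda_j^2+\kappa)^{-1}v$. The diagonal entries of $N$ are distinct, so $v$ is a nonzero multiple of that coordinate vector. This contradicts $c^TNv=0$.
\end{proof}

\subsection{Choice of the auxiliary parameter}

Put $f=\log\Omega$. Expanding in principal minors and using Cauchy's determinant formula, we find
\[
 \Omega=e^{-(\eta_1+\dots+\eta_n)}\det(I+C)\prod_{j<k}(\lambda_j-\lambda_k).
\]
Let $\Pi_k$ be the $k$th coordinate projection of $\mathbb R^n$. From $\partial_kc=\Pi_kc$ and $\partial_kC=\Pi_kC+C\Pi_k$ we get
\[
 \partial_kf=S_{kk},\qquad\partial_kS=\Pi_k-S\Pi_kS,\qquad\partial_ka=-S\Pi_ka .
\]
Hence $f'=\tr(DS)$, and $\partial_kf'=a_k^2$ by \eqref{stein}. Wherever $F_\zeta>0$, define
\begin{equation}\label{T}
 \rho=\zeta-f'=\frac{F_\zeta}\Omega,\qquad g=\frac1\rho,\qquad T=S-g\,aa^T .
\end{equation}
Then $\partial_kg=g^2a_k^2$, and the formulae above combine to give $\partial_kT=\Pi_k-T\Pi_kT$. Since $\log F_\zeta=f+\log\rho$, we obtain
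\begin{equation}\label{hess}
 \partial_j\log F_\zeta=T_{jj},\qquad\partial_kT_{jj}=\delta_{jk}-T_{jk}^2 .
\end{equation}
So $T$ has zero diagonal precisely at the critical points of $F_\zeta$.

\begin{lemma}\label{lem:crit}
For each $\zeta>2\lambda_1$ there is exactly one $\eta=\eta_\zeta$ such that $\rho>\lambda_1$ and $T_{jj}=0$ for all $j$. At this point \eqref{rho} holds. The map $\zeta\mapsto\eta_\zeta$ is smooth, and $\eta_\zeta\to0$ as $\zeta\to\infty$.
\end{lemma}

\begin{proof}
Use the parameter $\omega=1/\zeta$ in the interval $\mathcal I=[0,1/(2\lambda_1))$. Then $g=\omega/(1-\omega f')$, and $T=S$ at $\omega=0$. Let
\[
 \mathcal Z=\{(\omega,\eta)\in\mathcal I\times\mathbb R^n:\ 1-\omega f'>\omega\lambda_1,\ \ T_{11}=\dots=T_{nn}=0\}.
\]
We show that the projection $\mathcal Z\to\mathcal I$ is a covering with one sheet.

Suppose that $\omega>0$, $\rho\ge\lambda_1$ and all $T_{jj}$ vanish. Then $\tr(DT)=0$ gives $f'=gm$, and hence
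\begin{equation}\label{zeta}
 \zeta=\rho+\frac m\rho .
\end{equation}
As $m\le\lambda_1^2$ and $\zeta>2\lambda_1$, this excludes $\rho=\lambda_1$. Therefore $\mathcal Z$ is closed in $\mathcal I\times\mathbb R^n$, and \eqref{rho} holds at its points with $\omega>0$.

At those points Lemma \ref{lem:key} shows that the nonnegative matrix $(T_{jk}^2)$ has spectral radius less than one. So the Jacobian $(\partial_kT_{jj})$ in \eqref{hess} is invertible. At $\omega=0$ this Jacobian is the Hessian of $f$. By \eqref{Omega}, it is the covariance matrix of a probability measure with full support on $\{\pm1\}^n$, and so it is positive definite. By the implicit function theorem, $\mathcal Z$ is locally the graph of a smooth function of $\omega$.

On $\mathcal Z$ we have $0\le g<1/\lambda_1$. Together with \eqref{stein} this gives
\[
 0\le S_{jj}=ga_j^2\le g\lambda_j(1-S_{jj}^2)\le1-S_{jj}^2 .
\]
Hence $|\partial_jf|=S_{jj}\le2/3$. By \eqref{Omega}, $f(\eta)\ge\sum_j|\eta_j|-A$ with $A$ independent of $\eta$. Convexity of $f$ now gives
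\[
 f(0)\ge f(\eta)-\eta\cdot\nabla f(\eta)\ge\tfrac13\sum_j|\eta_j|-A ,
\]
so $\eta$ is bounded on $\mathcal Z$.

The projection is thus a proper local homeomorphism. Since $f$ is even and strictly convex, the fibre over $\omega=0$ is the single point $\eta=0$. As $\mathcal I$ is connected, every fibre has exactly one point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\zeta>2\lambda_1$ and take $\eta=\eta_\zeta$. By Lemmas \ref{lem:crit} and \ref{lem:key}, the matrix $T$ satisfies the hypotheses of Lemma \ref{lem:tree}. By \eqref{pencil} and \eqref{T},
\[
 \zeta-Q_n=\rho-a^T(\s+S)^{-1}a .
\]
This element and $\s+T$ are the two Schur complements in $\left(\begin{smallmatrix}\s+S&a\\ a^T&\rho\end{smallmatrix}\right)$. Since $\s+T$ is invertible, so is $\zeta-Q_n$, and
\begin{equation}\label{res}
 (\zeta-Q_n)^{-1}=g+g^2a^T(\s+T)^{-1}a,\qquad\tau_2\big((\zeta-Q_n)^{-1}\big)=g .
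\end{equation}
The self-adjoint element $Q_n$ therefore has no spectrum above $2\lambda_1$. Its spectrum is symmetric, because $\sigma Q_n\sigma=-Q_n$. Hence $\|q_{[n+1]}\|=2\|Q_n\|\le4\lambda_1$.

The existence and uniqueness in (ii) follow from Lemma \ref{lem:crit} and \eqref{hess}. Since $\eta_\zeta$ is a critical point, \eqref{res} gives
\[
 \frac d{d\zeta}\log F_\zeta(\eta_\zeta)=\frac{\Omega(\eta_\zeta)}{F_\zeta(\eta_\zeta)}=g=\frac d{d\zeta}\,\tau_2\log(\zeta-Q_n).
\]
Both $\log(F_\zeta(\eta_\zeta)/\Omega(0))$ and $\tau_2\log(\zeta-Q_n)$ are $\log\zeta+o(1)$ as $\zeta\to\infty$, so they coincide. By the symmetry of $Q_n$, the latter is $\frac12\tau_2\log(\zeta^2-Q_n^2)$. The diagonal entries of $4Q_n^2$ are $q_{[n+1]}q_{[n+1]}^*$ and $q_{[n+1]}^*q_{[n+1]}$, which have the same moments. This proves \eqref{det}.

For sharpness, subtract the equations $G_2(X_1)=0$ and $G_2(X_2)=0$ to get $Q_2(X_1-X_2)=\lambda_1^2-\lambda_2^2$. Thus
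\begin{equation}\label{q3}
 q_{[3]}=-2i(\lambda_1^2-\lambda_2^2)(\lambda_1w_1^*-\lambda_2w_2^*)^{-1}.
\end{equation}
The unitary $w_1w_2^*$ is uniformly distributed on the circle, since its nonzero powers have trace zero. Hence $\|q_{[3]}\|=2(\lambda_1+\lambda_2)$. By Theorem \ref{thm:red},
\[
 \|q_{[n+1]}\|\ge2(\lambda_1+\lambda_2)-2\sum_{j\ge3}\lambda_j .
\]
The right side tends to $4\lambda_1$ as $\lambda_2\to\lambda_1$ and $\lambda_3,\dots,\lambda_n\to0$.\qed

\section{Particular solutions}\label{sec:par}

\subsection{Solutions for the vacuum with free phases}

\subsubsection*{Case 1 ($n=1$)}
The solution is the plane wave $q_{[2]}=-2i\lambda_1w_1$. Here $F_\zeta/\Omega(0)=\zeta\cosh\eta_1-\lambda_1\sinh\eta_1$. Its minimum is $(\zeta^2-\lambda_1^2)^{1/2}$, in agreement with \eqref{det}.

\subsubsection*{Case 2 ($n=2$)}
Put $\mu=\lambda_1+\lambda_2$, $\nu=\lambda_1-\lambda_2$ and $\eta_\pm=\eta_1\pm\eta_2$. Then
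\[
 F_\zeta=2\nu(\zeta\cosh\eta_+-\mu\sinh\eta_+)+2\mu(\zeta\cosh\eta_--\nu\sinh\eta_-),
\]
and \eqref{det} reads
\begin{equation}\label{two}
 \tau\log\Big(\zeta^2-\tfrac14q_{[3]}^*q_{[3]}\Big)=2\log\frac{\nu\sqrt{\zeta^2-\mu^2}+\mu\sqrt{\zeta^2-\nu^2}}{\mu+\nu}.
\end{equation}
This can be checked directly. By \eqref{q3}, $q_{[3]}^*q_{[3]}$ is distributed as $4\mu^2\nu^2/(\nu^2\cos^2y+\mu^2\sin^2y)$ with $y$ uniform, which is the periodic intensity profile found in \cite{Y}. For $A,B>0$ the mean of $\log(A^2\cos^2y+B^2\sin^2y)$ is $2\log\frac{A+B}2$. Two applications of this formula give \eqref{two}.

\subsubsection*{Case 3 (equally spaced eigenvalues, any $n$)}
For any eigenvalues, \eqref{res} gives $\zeta(\zeta-\rho)\to\tau_2(Q_n^2)$ as $\zeta\to\infty$. By \eqref{zeta} and $m=f''$, it follows that
\[
 \tau(q_{[n+1]}^*q_{[n+1]})=4f''(0).
\]
Now let $\lambda_j=(n+1-j)\ell$ with $\ell>0$. Expanding in exponentials shows that $\Omega(y\lambda_1,\dots,y\lambda_n)$ is a constant multiple of the Wronskian of the $n$ functions $\cosh\ell y,\ \sinh2\ell y,\ \cosh3\ell y,\dots$. The $j$th of these is $\cosh\ell y$ times a polynomial of degree $j-1$ in $\sinh\ell y$. So the Wronskian is a multiple of $(\cosh\ell y)^{n(n+1)/2}$, and $f''(0)=\frac12n(n+1)\ell^2$. Hence, for all $n$, $x$ and $t$,
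\[
 \tau(q_{[n+1]}^*q_{[n+1]})=2\lambda_1^2\Big(1+\frac1n\Big),\qquad\sqrt2\,\lambda_1<\|q_{[n+1]}\|\le4\lambda_1 .
\]
With the same eigenvalues and equal phases, the amplitude at the origin is $(n+1)\lambda_1$.

\subsection{Solutions of the matrix equation}

We use the following theorem of Collins and Male \cite{CM}. Let $u_1^{(N)},\dots,u_n^{(N)}$ be independent Haar distributed $N\times N$ unitary matrices. Almost surely, for every noncommutative polynomial in these matrices and their adjoints, the operator norm and the normalized trace converge as $N\to\infty$ to the norm and the trace of the same polynomial in free Haar unitaries.

\begin{corollary}
Fix $\lambda_1>\dots>\lambda_n>0$. Let $q^{(N)}$ be the $n$-fold transform of the zero solution of the $N\times N$ equation \eqref{GI} with phases $u_j^{(N)}$. Let $q^{\mathrm f}$ be the value at the origin of the solution in Theorem \ref{thm:main}. Almost surely, uniformly in $(x,t)\in\mathbb R^2$,
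\[
 \|q^{(N)}(x,t)\|\to\|q^{\mathrm f}\|\le4\lambda_1,\qquad
 \frac1N\tr\big[(q^{(N)*}q^{(N)})^k\big](x,t)\to\tau\big[(q^{\mathrm f*}q^{\mathrm f})^k\big]\quad\text{for each }k\ge1 .
\]
\end{corollary}

\begin{proof}
By \eqref{waves}, $w_j=z_ju_j$ with $z$ in the torus $\mathbb T^n$, so it suffices to prove convergence uniformly in $z$. Take $\eta=0$ in \eqref{pencil}. Since $\|S\|<1$, the series $\sum_k(-\s S)^k\s$ for $(\s+S)^{-1}$ converges at a geometric rate that depends neither on the algebra nor on the unitaries. Thus the solution is approximated, uniformly in $N$ and $z$, by polynomials in the $z_ju_j$ and their adjoints. Each such polynomial is Lipschitz in $z$, with a constant independent of $N$. Apply the theorem of Collins and Male on finite nets in $\mathbb T^n$. The limits do not depend on $z$, because the $z_ju_j$ are again free Haar unitaries when the $u_j$ are.
\end{proof}

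\section{Conclusion}\label{sec:end}

The quasideterminant formula of \cite{Y} gives global solutions of \eqref{GI} over every unital $C^*$-algebra, for any smooth seed and any number of distinct positive eigenvalues. For the zero seed and free phases, the additive bound $2\sum_j\lambda_j$ is replaced by the sharp bound $4\max_j\lambda_j$, and \eqref{det} gives the distribution of the intensity. For large random matrices, the same bound holds asymptotically on the whole $(x,t)$-plane. Theorem \ref{thm:main} does not cover nonreal eigenvalues or nonzero seeds, and we have not estimated how large $N$ must be for given eigenvalues.

\end{document}
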